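\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{modl}{Model}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\hn}[1]{\|#1\|_{(s)}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal Manipulation Tests for Multidimensional RDD\\ with an Arbitrary Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In a multidimensional regression discontinuity design (MRDD), absence of manipulation implies that the joint density of the running variables does not jump anywhere on the treatment boundary. Available tests either check only marginal consequences of this implication or need a regular boundary, and the best attainable power is not known. This paper constructs tests of the full implication for every measurable treatment region and every H\"older smoothness $s>0$. The tests control size at every sample size and are minimax optimal when the jump is measured in the supremum norm or in $L^p$, $1\le p\le2$. The smallest detectable jump is characterized up to constants that depend on neither the region nor the sample size. With $d\geq2$ running variables and a rectangular assignment rule, it is of order $n^{-2s/(4s+d+1)}$ in $L^p$ and $(\log n/n)^{s/(2s+d)}$ in the supremum norm. If only continuity is assumed under the null, no test is both valid and consistent.
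\end{abstract}

\section{Introduction}

A regression discontinuity design compares units on the two sides of an assignment rule. The comparison is credible when units cannot choose their side precisely, and \citet{lee} showed that the density of the running variable should then be continuous at the cutoff. With one running variable, this can be checked with the tests of \citet{mccrary}, \citet{cjm}, and \citet{bc}.

With $d$ running variables, the cutoff becomes a boundary. \citet{crippa} studies the rule that treats a unit when all its scores exceed their thresholds. His main theorem gives the joint normal limit of $d$ estimated jumps of conditional marginal densities, and hence a $\chi^2_d$ test that these jumps vanish. He leaves open how to test continuity of the joint density, which is the relevant restriction in geographic designs, and warns that such a test may have little power.

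Two recent papers address the joint restriction. \citet{sam} assumes a piecewise smooth boundary and a twice differentiable density, estimates the sign of the jump, and proves asymptotic normality of a pooled statistic. \citet{bcr} run binomial tests on clusters of the $q$ observations nearest to the boundary. Under regularity conditions on the boundary, they prove asymptotic size control for fixed $q$, and they study power by simulation. To my knowledge, there is no finite-sample guarantee, separation rate, or lower bound for this problem.

This paper provides all three, with no condition on the shape of the treatment region. The main result, Theorem \ref{thm:main}, concerns densities that are H\"older smooth of any order $s>0$ on each side. It gives a test whose level is at most $\alpha$ for every $n$, and which detects every jump larger than a constant times a radius $\rho_{n,p}$. It also shows that no test detects all jumps larger than a smaller constant times $\rho_{n,p}$. The radius solves a packing problem determined by the region, and the constants are the same for all regions. Corners, cusps, and fractal borders are thus covered by a single statement. The tests are consistent against every alternative in the model.

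The methods build on several lines of work. The minimax formulation and the mixture lower bounds follow \citet{ingster}. Choosing weights by convex optimization, with worst-case bias included in the critical value, follows \citet{ak} and \citet{iw}. The duality step in Proposition \ref{prop:kernel} is close to \citet{jn18}, and the statistic for the supremum norm is a testing version of the polyhedral estimator of \citet{jn20}. Those general methods are optimal up to logarithmic factors. The new steps here, Lemma \ref{lem:loc} and Proposition \ref{prop:dict}, avoid any such loss for H\"older classes. Both exploit the fact that a Taylor polynomial has boundedly many coefficients, so that only boundedly many scales matter at any point. I take this idea from the work of \citet{feff} on Whitney's extension problem. The effect of irregular geometry on estimation, as opposed to testing, is studied by \citet{cty} and \citet{bk}.

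Section \ref{sec:model} states the hypothesis. Section \ref{sec:test} defines the tests and gives the results. Section \ref{sec:alt} relates them to other approaches, Section \ref{sec:ex} works out three examples, and Section \ref{sec:con} concludes. Proofs are in the appendices.

\section{Model and Testable Implication}\label{sec:model}

The vector $Z$ of running variables has a density $f$ on $\Omega=[-\frac12,\frac12]^d$. A unit is assigned to treatment when $Z\in\T$, where $\T\subset\Omega$ is a known Borel set of volume strictly between 0 and 1. I call $\T$ and $\T^c=\Omega\setminus\T$ the two \emph{sides}. The boundary $\B$ consists of the points whose every neighborhood meets both sides in positive volume. It is compact and nonempty.

For a pair $g=(g_+,g_-)$ of continuous functions on $\Omega$, write
\[
f_g=g_+\ind_{\T}+g_-\ind_{\T^c},\qquad \Delta_g(b)=g_+(b)-g_-(b),\quad b\in\B .
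\]
The jump $\Delta_g$ is determined by $f_g$, so I write $\Delta_f$ when $f=f_g$. The multidimensional version of Lee's argument \citep{crippa,bcr} gives the implication
\begin{equation}\label{eq:null}
H_0:\quad \Delta_f(b)=0\quad\text{for all } b\in\B .
\end{equation}
The derivatives of $f$ are allowed to jump under $H_0$.

I measure a violation by $\|\Delta\|_\infty=\max_{\B}|\Delta|$ or by $\|\Delta\|_p=(\int|\Delta|^p\,d\mu)^{1/p}$. Here $\mu$ is any probability measure on $\B$ chosen by the researcher, for instance normalized surface area.

For $s>0$, let $\ell=\lceil s\rceil-1$ and $\eta=s-\ell\in(0,1]$. Let $D$ be the number of multi-indices $k$ with $|k|\le\ell$. The H\"older space $C^s$ on $\Omega$ has norm
\[
\hn{g}=\max\Big\{\max_{|k|\le\ell}\sup_z|\partial^kg(z)|,\ \max_{|k|=\ell}\sup_{y\ne z}\frac{|\partial^kg(y)-\partial^kg(z)|}{|y-z|^\eta}\Big\}.
\]
For a pair, $\hn{g}$ is the larger of the two norms. Let $\F=\F(s,L)$ be the set of densities $f_g$ with $\hn{g}\le L$, and let $\F_0\subset\F$ contain those that satisfy $H_0$. Finally, $U(b,h)=b+[-h,h]^d$.

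\section{Manipulation Test}\label{sec:test}

The tests have the form $\phi_p=\ind\{\hat t_p>c_p(\alpha)\}$. There is one statistic for $p\in[1,2]$ and another for $p=\infty$.

\medskip\noindent\emph{The case $1\le p\le2$.} Take a bounded measurable kernel $K(b,z)$ on $\B\times\Omega$. Take also a bounded positive weight $w$ on $\B$ with $\|1/w\|_{p/(2-p)}\le1$; the choice $w=1$ is always allowed. Set
\[
(Af)(b)=\int K(b,z)f(z)\,dz,\qquad H(z,z')=\int K(b,z)K(b,z')\,w(b)\,\mu(db).
\]
The statistic is
\[
\hat t_p=\frac1{n(n-1)}\sum_{i\ne i'}H(Z_i,Z_{i'}).
\]
Its bias and noise are governed by two quantities that do not depend on the data,
\[
\bb=\sup_{\hn{g}\le1}\|Af_g-\Delta_g\|_{L^2(w\mu)},\qquad \vv=\frac1n\Big(\iint H(z,z')^2\,dz\,dz'\Big)^{1/2}.
\]
The critical value is
\[
c_p(\alpha)=L^2\bb^2+2\sqrt{L\vv\,(L^2\bb^2+L\vv)/\alpha}.
\]
Let $J(w,K)=\bb^2+\vv$, which is convex in $K$. The test $\phi_p$ uses any pair with $J(w,K)\le\inf J+1/n$.

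\medskip\noindent\emph{The case $p=\infty$.} Proposition \ref{prop:dict} constructs a finite family $\K$ of functions on $\Omega$. The statistic measures how far their sample means are from values compatible with the null:
\[
\hat t_\infty=\inf_{f_0\in\F_0}\max_{K\in\K}\Big|\frac1n\sum_{i=1}^nK(Z_i)-\int Kf_0\Big| .
\]
The critical value is $c_\infty(\alpha)=\sqrt{2L\lambda}+4\lambda/3$, with $\lambda=1+\log(1+4D/\alpha)$.

\subsection{Assumptions}

The main theorem uses only the following condition.

\begin{ass}\label{ass:smooth}
{\normalfont (Smoothness)} $Z_1,\dots,Z_n$, $n\ge2$, are iid with density $f\in\F(s,L)$, where $s>0$ and $L\ge2$.
\end{ass}

If $Z$ has a larger support, $\Omega$ can be read as a window. The kernels are then extended by zero, $f$ is allowed to have mass below one, and the proofs of Theorem \ref{thm:main} and its supporting propositions are unchanged.

The next condition serves only to turn the general answer into a power of $n$.

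\begin{ass}\label{ass:reg}
{\normalfont (Regular boundary)} There are $c_0,\gamma>0$ such that, for all $b\in\B$, all $h\in(0,1]$, and both sides $S$,
\[
\operatorname{vol}(S\cap U(b,h))\ge c_0h^d,\qquad c_0h^\gamma\le\mu(U(b,h))\le h^\gamma/c_0 .
\]
\end{ass}

\subsection{Size and Power}

A \emph{packing} consists of a side $S$ and finitely many functions $\psi_1,\dots,\psi_m$ with pairwise disjoint closed supports and $\hn{\psi_i}\le1$. Taking suprema over packings, define
\begin{align}
\rho_{n,p}&=\sup\Big\{\|\psi_1+\dots+\psi_m\|_p:\ \sum_{i=1}^m\Big(n\int_S\psi_i^2\Big)^2\le1\Big\},\qquad 1\le p\le2,\label{eq:rhop}\\
\rho_{n,\infty}&=\sup\Big\{\min_i\|\psi_i\|_\infty:\ \max_i\ n\int_S\psi_i^2\le1+\log m\Big\}.\label{eq:rhoinf}
\end{align}
Each $\psi_i$ is a local distortion of the density on one side. The objective is its size on the boundary, and the constraint limits its visibility in the sample. A single constant function shows that $\rho_{n,p}\ge n^{-1/2}$. Keeping one member of a packing shows that $\rho_{n,p}\le\rho_{n,\infty}\le1$.

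The first result applies to any kernel and weight.

\begin{prop}\label{prop:quad}
{\normalfont (Size and power of the quadratic statistic)} Let Assumption \ref{ass:smooth} hold, $p\in[1,2]$, and $\alpha,\beta\in(0,1)$. For every $(w,K)$ as above, the test $\ind\{\hat t_p>c_p(\alpha)\}$ rejects with probability at most $\alpha$ on $\F_0$. It rejects with probability at least $1-\beta$ whenever
\[
\|\Delta_f\|_p\ge\Big(1+\sqrt{\max\{6/\sqrt\alpha,\,32/\beta\}}\Big)L\sqrt{J(w,K)} .
\]
\end{prop}

The next two results show that the packing radii can be attained for every region. Their constants $C$ depend only on $d$ and $s$.

\begin{prop}\label{prop:kernel}
{\normalfont (Optimal kernel)} For $p\in[1,2]$, $\inf_{w,K}J(w,K)\le C\rho_{n,p}^2$.
\end{prop}

\begin{prop}\label{prop:dict}
{\normalfont (Optimal family)} There is a finite family $\K=\bigcup_{j\ge0}\K_j$, depending only on $\T$, $s$, and $n$, with the following properties.
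\begin{enumerate}
\item[(a)] $\K_j$ has at most $2De^{2^j}$ members, and each satisfies $\int K^2\le n2^{-j}$ and $\sup|K|\le n2^{-j}$.
\item[(b)] For every pair $g$ of functions in $C^s$,
\[
\|\Delta_g\|_\infty\le C\rho_{n,\infty}\max\Big\{\hn{g},\ \max_{K\in\K}\Big|\int Kf_g\Big|\Big\}.
\]
\end{enumerate}
\end{prop}

Conversely, no test does better, even if it only has to control size at one null density.

\begin{prop}\label{prop:low}
{\normalfont (Lower bound)} Let $p\in[1,2]\cup\{\infty\}$ and $\tau\in(0,\frac13]$. If a test rejects with probability at most $\alpha$ under the uniform density, then it rejects with probability at most $\alpha+\tau$ under some $f\in\F(s,2)$ with $\|\Delta_f\|_p\ge\tau\rho_{n,p}/2$.
\end{prop}

Together, these give the main result.

\begin{theorem}\label{thm:main}
{\normalfont (Minimax optimality for every boundary)} Let Assumption \ref{ass:smooth} hold, and let $\alpha,\beta>0$ with $\alpha+\beta<1$. There are $c,C>0$, depending only on $(d,s,L,\alpha,\beta)$, such that for every region $\T$, every $\mu$, every $n\ge2$, and every $p\in[1,2]\cup\{\infty\}$:
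\begin{enumerate}
\item[(a)] $\E_f\phi_p\le\alpha$ for all $f\in\F_0$;
\item[(b)] $\E_f\phi_p\ge1-\beta$ for all $f\in\F$ with $\|\Delta_f\|_p\ge C\rho_{n,p}$;
\item[(c)] every test of level $\alpha$ on $\F_0$ has power less than $1-\beta$ at some $f\in\F$ with $\|\Delta_f\|_p\ge c\rho_{n,p}$.
\end{enumerate}
\end{theorem}

The constant $L$ and the order $s$ are needed for the finite-sample guarantee, but not for pointwise asymptotic conclusions.

\begin{cor}\label{cor:cons}
{\normalfont (Consistency)} For every $\T$, $\rho_{n,\infty}\to0$. Hence $\phi_\infty$ is consistent against every $f\in\F\setminus\F_0$, and so is $\phi_p$ if $\mu$ has support $\B$. Moreover, there is one sequence of tests, depending only on $\T$, with the following property. For every $f\in\bigcup_{s,L}\F(s,L)$, its rejection probability tends to 0 if $H_0$ holds and to 1 otherwise.
\end{cor}

On a regular boundary no optimization is needed for $p\le2$. Let $r(u)$ list the monomials of degree at most $\ell$, starting with 1, and let $e_1$ be the first coordinate vector. For a side $S$, define the local polynomial kernel
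\[
K_{S,h}(b,z)=e_1'\Big[\int_{S\cap U(b,h)}r\big(\tfrac{y-b}h\big)r\big(\tfrac{y-b}h\big)'dy\Big]^{-1}r\big(\tfrac{z-b}h\big)\,\ind\{z\in S\cap U(b,h)\},
\]
and put $K_h=K_{\T,h}-K_{\T^c,h}$.

\begin{cor}\label{cor:rates}
{\normalfont (Rates)} Under Assumption \ref{ass:reg}, up to constants depending on $(d,s,c_0,\gamma)$,
\[
\rho_{n,p}\asymp n^{-2s/(4s+2d-\gamma)}\quad(1\le p\le2),\qquad \rho_{n,\infty}\asymp(\log n/n)^{s/(2s+d)} .
\]
The first rate is attained with $w=1$, $K=K_h$, and $h=n^{-2/(4s+2d-\gamma)}$.
\end{cor}

\begin{remark}
{\normalfont (What is not settled)} For $2<p<\infty$, running $\phi_2$ and $\phi_\infty$ at level $\alpha/2$ detects $\|\Delta_f\|_p\ge C\rho_{n,2}^{2/p}\rho_{n,\infty}^{1-2/p}$, by interpolation. I have not determined the optimal radius in this range. The constants in Theorem \ref{thm:main} are not sharp, the critical values are conservative, and I make no claim about the cost of computing the optimal kernels for a general region.
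\end{remark}

\section{Alternative approaches}\label{sec:alt}

\subsection{Tests of Marginal Densities}

Let $d\ge2$ and $\T=\Omega\cap[0,\infty)^d$, the rule studied by \citet{crippa}. His null hypothesis says that $\Delta_f$ integrates to zero on each of the $d$ faces of $\B$. This is strictly weaker than \eqref{eq:null}. The density
\[
f(z)=1+\tfrac12\ind_\T(z)\prod_{j=1}^d\cos(2\pi z_j)
\]
jumps at almost every boundary point, yet all the conditional marginal densities in his test are uniform. That test is therefore not consistent against $f$, while the tests of Section \ref{sec:test} are.

Testing the full implication need not sacrifice the one-dimensional rate against marginal jumps. Integrating $K_h(b,z)$ over $b$ in one face gives a function of $z$ of size $O(1/h)$, supported on a set of volume $O(h)$. Its sample mean estimates the integral of $\Delta_f$ over that face with bias $O(h^s)$ and variance $O(1/(nh))$. Take $h=n^{-1/(2s+1)}$, and test these $d$ integrals by Chebyshev's inequality at total level $\alpha/2$. Combined with $\phi_p$ at level $\alpha/2$, this retains Theorem \ref{thm:main} and also detects marginal jumps of order $n^{-s/(2s+1)}$.

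\subsection{Tests that Assume Only Continuity}

Nearest-observation tests such as those of \citet{bc} and \citet{bcr} do not ask for a bound $L$. One may hope to drop smoothness altogether and keep consistency. \citet{kamat} and \citet{bm} rule out uniform guarantees in related problems. The next result rules out even pointwise ones. Its proof is a topological argument of the kind used by \citet{dp} and \citet{suth}.

\begin{prop}\label{prop:imp}
{\normalfont (Continuity is not enough)} Suppose a sequence of tests satisfies $\limsup_n\E_f\phi_n\le\alpha$ for every continuous density $f$ on $\Omega$. For every $\epsilon>0$, there is a density $f$, polynomial on each side and with a constant nonzero jump, such that $\limsup_n\E_f\phi_n\le\alpha+\epsilon$.
\end{prop}

Thus ``H\"older of some order'' in Corollary \ref{cor:cons} cannot be replaced by ``continuous''.

\section{Examples}\label{sec:ex}

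\begin{modl}
{\normalfont (Thresholds)} $\T=\Omega\cap[0,\infty)^d$ with $d\ge2$, and $\mu$ is normalized surface area.
\end{modl}

Assumption \ref{ass:reg} holds with $\gamma=d-1$, so $\rho_{n,p}\asymp n^{-2s/(4s+d+1)}$ for $p\le2$. With two scores and $s=2$, this is $n^{-4/11}$. The one-dimensional rate is $n^{-2/5}$, and the supremum-norm rate is $(\log n/n)^{1/3}$. The power loss anticipated by \citet{crippa} is therefore unavoidable, but in $L^2$ it is only a factor $n^{2/55}$ in this case.

\begin{modl}
{\normalfont (Fractal border)} $d=2$, $\T$ is a Koch snowflake inside $\Omega$, and $\mu$ is the self-similar measure on its boundary.
\end{modl}

The boundary has infinite length, and Assumption \ref{ass:reg} holds with $\gamma=\log4/\log3$. The $L^p$ rate $n^{-2s/(4s+4-\gamma)}$ is faster than for a straight border, because more observations lie near the boundary.

\begin{modl}
{\normalfont (Cusp)} $d=2$, $\T=\{z\in\Omega:z_1>0,\ 0<z_2<z_1^a\}$ with $a>1$, and $\mu$ is normalized length.
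\end{modl}

Assumption \ref{ass:reg} fails, but Theorem \ref{thm:main} applies. A bump $\psi$ of width $h$ and height of order $h^s$ at the origin has $\int_\T\psi^2=O(h^{2s+1+a})$. Hence $\rho_{n,p}\ge c\,n^{-(s+1/p)/(2s+1+a)}$, with $1/\infty=0$. For large $a$, this is polynomially slower than the regular rates. The dependence of the radius on the region cannot be removed.

\section{Conclusion}\label{sec:con}

Continuity of the joint density can be tested along any boundary, with size control in finite samples and consistency against every H\"older alternative. The detectable jump is given, up to constants free of the geometry, by \eqref{eq:rhop} and \eqref{eq:rhoinf}. Sharp constants and the norms with $2<p<\infty$ remain open.

\appendix

\section{Localization of H\"older Functions}

In the appendices, $c$ and $C$ are positive constants that may change from line to line. Unless stated otherwise, they depend only on $d$ and $s$. Since $\Omega$ is convex, Taylor's theorem gives, for $y,z\in\Omega$ and $|k|\le\ell$,
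\begin{equation}\label{eq:taylor}
\Big|\partial^kg(y)-\sum_{|i|\le\ell-|k|}\partial^{k+i}g(z)\frac{(y-z)^i}{i!}\Big|\le C\hn{g}|y-z|^{s-|k|}.
\end{equation}
Fix a smooth $\chi:\R^d\to[0,1]$ that equals 1 on $U(0,\frac12)$ and is supported in $U(0,1)$. Write $\chi_{y,h}=\chi((\cdot-y)/h)$.

\begin{lemma}\label{lem:cut}
{\normalfont (Cutoff)} Let $0<h\le\bar h$, $y\in\R^d$, and $z\in\Omega\cap U(y,h)$. Then
\[
\hn{\chi_{y,h}\,g}\le C(d,s,\bar h)\max\Big\{\hn{g},\ \max_{|k|\le\ell}h^{|k|-s}|\partial^kg(z)|\Big\}.
\]
\end{lemma}

\begin{proof}
Normalize the maximum to 1. By \eqref{eq:taylor}, $|\partial^kg|\le Ch^{s-|k|}$ on the convex set $U=\Omega\cap U(y,2h)$. The $\eta$-H\"older seminorm of $\partial^kg$ on $U$ is at most $Ch^{\ell-|k|}$, by hypothesis if $|k|=\ell$ and by the mean value theorem otherwise. The function $\partial^i\chi_{y,h}$ is bounded by $Ch^{-|i|}$ and has seminorm at most $Ch^{-|i|-\eta}$. Leibniz's rule gives $|\partial^k(\chi_{y,h}g)|\le Ch^{s-|k|}$, and bounds the seminorm on $U$ by $C$ when $|k|=\ell$. Points outside $U$ are at distance at least $h$ from the support, and the derivatives of order $\ell$ are at most $Ch^\eta$. The seminorm on $\Omega$ is therefore bounded too.
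\end{proof}

Call $G:\Omega\to\R^m$ \emph{admissible} if $\hn{u'G}\le|u|$ for all $u\in\R^m$. The constants in the next lemma do not depend on $m$.

\begin{lemma}\label{lem:loc}
{\normalfont (Reduction to disjoint scalar functions)} Let $G$ be admissible. There is a countable collection of functions $\chi_i\,u_i'G$, with $0\le\chi_i\le1$ and $|u_i|=1$, such that:
\begin{enumerate}
\item[(a)] $\hn{\chi_i\,u_i'G}\le C$ for all $i$;
\item[(b)] for each $z\in\Omega$ with $G(z)\neq0$, some $i$ has $|\chi_i(z)\,u_i'G(z)|\ge c|G(z)|$;
\item[(c)] the collection splits into at most $C$ families, in each of which the $\chi_i$ have disjoint supports.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_{z,h}$ be the $D\times m$ matrix with rows $h^{|k|-s}\partial^kG(z)'$. Let $\sigma_1(z,h)\ge\dots\ge\sigma_D(z,h)\ge0$ be its singular values, padded with zeros. Reducing $h$ rescales the rows, so
\begin{equation}\label{eq:growth}
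\sigma_i(z,\tilde h)\ge(h/\tilde h)^\eta\,\sigma_i(z,h)\qquad(\tilde h\le h).
\end{equation}
Set $R^2=4sD/\eta$. Applying \eqref{eq:taylor} to $u'G$ for all unit vectors $u$ shows that, for $|y-z|\le th$ and $t\le1$, we have $M_{y,h}=TM_{z,h}+E$ with operator norms $\|T-I\|,\|E\|\le Ct^\eta$. Fix $\delta=\delta(d,s)>0$ so small that
\begin{equation}\label{eq:move}
|y-z|\le3\sqrt d\,\delta h\ \Longrightarrow\ M_{y,h}=TM_{z,h}+E,\quad\|T-I\|,\|E\|\le\frac1{8R^2}.
\end{equation}

\emph{Step 1: a scale and a direction at each point.} Let $G(z)\ne0$ and $v=G(z)/|G(z)|$. I claim that for some $h$, the matrix $M_{z,h}$ has a singular value in $[1/R,R]$ whose unit right singular vector $u$ satisfies $|u'v|\ge1/R$.

Put $S_h=M_{z,h}'M_{z,h}$ and $q(h)=v'(I+S_h)^{-1}v$. Then $q(h)\to1$ as $h\to\infty$. Since $S_h\succeq h^{-2s}|G(z)|^2vv'$, also $q(h)\to0$ as $h\to0$. Differentiating row by row gives $-h\,\partial_hS_h\preceq2sS_h$. With $u_i$ the right singular vectors, this yields
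\[
1=\int_0^\infty\frac{dq}{dh}\,dh\le2s\int_0^\infty\sum_i\frac{\sigma_i^2}{(1+\sigma_i^2)^2}(u_i'v)^2\,\frac{dh}h .
\]
If the claim fails, then $(u_i'v)^2\le R^{-2}+\ind\{\sigma_i\notin[1/R,R]\}$ for all $i$ and $h$. By \eqref{eq:growth}, each $\sigma_i(z,\cdot)$ either vanishes identically or is strictly decreasing, with $\log h$ a $(1/\eta)$-Lipschitz function of $\log\sigma_i$. Changing variables,
\begin{align*}
1&\le\frac{2sD}\eta\int_0^\infty\frac{\sigma}{(1+\sigma^2)^2}\big(R^{-2}+\ind\{\sigma\notin[1/R,R]\}\big)\,d\sigma\\
&=\frac{2sD}\eta\Big(\frac1{2R^2}+\frac1{1+R^2}\Big)\le\frac34 .
\end{align*}
This contradiction proves the claim.

Choose such $h(z)$ and $u(z)$, with the sign making $u(z)'v\ge1/R$. Then
\begin{equation}\label{eq:u}
|M_{z,h(z)}u(z)|\le R,\qquad u(z)=M_{z,h(z)}'a\ \text{ for some }|a|\le R .
\end{equation}
Also $h(z)\le C$, because $\|M_{z,h}\|\le\sqrt D\,h^{-\eta}$ for $h\ge1$.

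\emph{Step 2: boundedly many directions per cube.} Assign $z$ to the half-open dyadic cube containing it whose side length lies in $(\delta h(z)/2,\delta h(z)]$. Consider a cube $Q$ with side $h_Q$, center $y_Q$, and a nonempty set $Z_Q$ of assigned points. Fix $z_0\in Z_Q$, and let $V$ be the span of the vectors $\partial^kG(z_0)$, so that $\dim V\le D$. By \eqref{eq:move} and \eqref{eq:u}, every $u(z)$ with $z\in Z_Q$ is within $1/(8R)$ of $V$.

Let $\mathcal U_Q$ be a maximal $1/(2R)$-separated subset of these vectors. Their projections on $V$ are $1/(4R)$-separated and lie in the unit ball, so $|\mathcal U_Q|\le(1+8R)^D$. The collection consists of the functions $\chi_{y_Q,h_Q}\,u'G$ with $u\in\mathcal U_Q$. Part (a) follows from \eqref{eq:u} and Lemma \ref{lem:cut}. For (b), if $z\in Z_Q$, then $\chi_{y_Q,h_Q}(z)=1$. Some $u\in\mathcal U_Q$ is within $1/(2R)$ of $u(z)$, and so $u'G(z)\ge|G(z)|/(2R)$.

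\emph{Step 3: coloring.} Fix $Q$ and $y\in Z_Q$. Suppose a cube $\tilde Q$ of the collection has $h_{\tilde Q}\ge h_Q$ and $U(y_{\tilde Q},h_{\tilde Q})$ meets $U(y_Q,h_Q)$. Any $z\in Z_{\tilde Q}$ then satisfies $|y-z|\le3\sqrt d\,h_{\tilde Q}\le3\sqrt d\,\delta h(z)$. By \eqref{eq:move}, some $\sigma_i(y,h(z))$ lies in $[1/(2R),2R]$. By \eqref{eq:growth}, for each $i$ this confines $h(z)$ to an interval, depending only on $y$, whose endpoints have ratio at most $(4R^2)^{1/\eta}$. So $h_{\tilde Q}$ takes at most $C$ values, and for each value there are at most $C$ such cubes.

List the pairs $(Q,u)$ by decreasing $h_Q$. This is possible because side lengths are bounded and each occurs finitely often. The support of each cutoff meets those of at most $C$ earlier ones. Greedy coloring gives (c).
\end{proof}

\section{Proofs}

\subsection*{Proposition \ref{prop:quad}}

\begin{proof}
View $A$ as an operator from $L^2(\Omega)$ to $L^2(w\mu)$. Then $H$ is the kernel of $A^*A$, and $\|A\|^2\le\|A^*A\|_{\HS}=n\vv$, where $\HS$ denotes the Hilbert--Schmidt norm. The mean of $\hat t_p$ is $\theta=\|Af\|^2_{L^2(w\mu)}$. The variance formula for U-statistics and $f\le L$ give
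\[
\operatorname{Var}\hat t_p\le\frac4n\int(A^*Af)^2f+\frac2{n(n-1)}\iint H^2f\otimes f\le4L\vv(\theta+L\vv).
\]
Under $H_0$, $\theta\le L^2\bb^2$, and Chebyshev's inequality gives the level.

By H\"older's inequality and the condition on $w$, $\|\Delta_f\|_p\le\|\Delta_f\|_{L^2(w\mu)}$. Hence $\sqrt\theta\ge\|\Delta_f\|_p-L\bb$. Under the stated separation, $\theta\ge L^2J\max\{6/\sqrt\alpha,32/\beta\}$. Since $c_p(\alpha)\le3L^2J/\sqrt\alpha\le\theta/2$, the probability of not rejecting is at most $4L^2J\cdot2\theta/(\theta/2)^2\le\beta$.
\end{proof}

\subsection*{Proposition \ref{prop:kernel}}

\begin{proof}
Consider pairs $G_+,G_-:\Omega\to\R^m$ of admissible functions, with $m$ arbitrary, such that $G=G_+\ind_\T+G_-\ind_{\T^c}$ satisfies
\begin{equation}\label{eq:gram}
\iint\big(G(z)'G(z')\big)^2\,dz\,dz'\le n^{-2}.
\end{equation}
Let $\V$ be the set of the resulting functions $V=|G_+-G_-|^2$ on $\B$.

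\emph{Step 1: for every bounded positive $w$, $\inf_KJ(w,K)\le\sup_{V\in\V}\int Vw\,d\mu$.}

Fix $\epsilon\in(0,1)$. By the Arzel\`a--Ascoli theorem, the set of pairs with $\hn{g}\le1$ has a finite $\epsilon$-net $g_1,\dots,g_m$ in the uniform norm. Let $E\subset L^2(\Omega)$ be spanned by the $f_{g_i}$, and let $F\subset L^2(w\mu)$ be spanned by the $\Delta_{g_i}$. A linear map $A:E\to F$, extended by zero on $E^\perp$, has a bounded kernel. Put
\[
J_\epsilon(A)=\max_i\|Af_{g_i}-\Delta_{g_i}\|^2+\|A^*A\|_{\HS}/n .
\]
Since $\|A\|^2\le nJ_\epsilon(A)$, we have $\sqrt{J}\le(1+\epsilon\sqrt n)\sqrt{J_\epsilon(A)}+2\epsilon(\int w\,d\mu)^{1/2}$. It therefore suffices to prove the bound for $\inf_AJ_\epsilon(A)$.

We have $J_\epsilon(A)=\max_{\pi,W}\Phi(A,\pi,W)$, where
\[
\Phi(A,\pi,W)=\sum_i\pi_i\|Af_{g_i}-\Delta_{g_i}\|^2+\tr(AWA^*).
\]
Here $\pi$ ranges over probability vectors, and $W\succeq0$ ranges over operators on $E$ with $\|W\|_{\HS}\le1/n$. The function $\Phi$ is continuous, convex in $A$, and affine in $(\pi,W)$, which ranges over a compact convex set. By the minimax theorem of \citet{sion}, $\inf_A\max_{\pi,W}\Phi=\sup_{\pi,W}\inf_A\Phi$. We may restrict the supremum to invertible $W$. Indeed, replacing $W$ by $(1-t)W+tI/(n\sqrt{\dim E})$ leaves at least $(1-t)\Phi$.

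Fix such $(\pi,W)$. Define $X:\R^m\to E$ and $Y:\R^m\to F$ by $Xe_i=\sqrt{\pi_i}f_{g_i}$ and $Ye_i=\sqrt{\pi_i}\Delta_{g_i}$. Let $\Sigma=XX^*+W$. The choice $A=YX^*\Sigma^{-1}$ gives $\Phi=\tr(YPY^*)$, where $P=I-X^*\Sigma^{-1}X$. Moreover,
\[
0\preceq P\preceq I,\qquad 0\preceq XPX^*=W-W\Sigma^{-1}W\preceq W .
\]
Set $G_\pm(z)=P^{1/2}\big(\sqrt{\pi_i}\,g_{i,\pm}(z)\big)_{i\le m}$. These functions are admissible, because $\hn{u'G_\pm}\le\sum_i\sqrt{\pi_i}\,|(P^{1/2}u)_i|\le|u|$. The operator $XPX^*$ has kernel $G(z)'G(z')$, so \eqref{eq:gram} holds. Finally, $\tr(YPY^*)=\int|G_+-G_-|^2w\,d\mu$. This proves Step 1.

\emph{Step 2: $\inf_{w,K}J\le\sup_{V\in\V}\|\sqrt V\|_p^2$.}

The set $\V$ is convex. To see this, stack two pairs with factors $\sqrt t$ and $\sqrt{1-t}$, which preserves admissibility and \eqref{eq:gram}. It is also bounded and equicontinuous, so its uniform closure is compact. For $\epsilon>0$, let $V_*$ maximize $\int(V+\epsilon)^{p/2}d\mu$ over the closure, and call the maximum $\Lambda$. The first-order condition gives, for all $V\in\V$,
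\[
\int V(V_*+\epsilon)^{p/2-1}d\mu\le\int V_*(V_*+\epsilon)^{p/2-1}d\mu\le\Lambda .
\]
The weight $w=\Lambda^{2/p-1}(V_*+\epsilon)^{p/2-1}$ has $\|1/w\|_{p/(2-p)}=1$, and $\int Vw\,d\mu\le\Lambda^{2/p}$ on $\V$. Apply Step 1 and let $\epsilon\to0$.

\emph{Step 3: $\|\sqrt V\|_p\le C\rho_{n,p}$ for $V\in\V$.}

As $\sqrt V\le|G_+|+|G_-|$, by symmetry it is enough to bound $\int|G_+|^pd\mu$. Apply Lemma \ref{lem:loc} to $G_+$. Within one family, let $\psi_i=\chi_i\,u_i'G_+$, let $E_i=\T\cap\operatorname{supp}\chi_i$, and let $\Sigma_i=\int_{E_i}G_+G_+'$. Then
\[
\Big(\int_\T\psi_i^2\Big)^2\le(u_i'\Sigma_iu_i)^2\le\|\Sigma_i\|_{\HS}^2=\iint_{E_i\times E_i}\big(G_+(z)'G_+(z')\big)^2dz\,dz' .
\]
The $E_i$ are disjoint, so these terms sum to at most $n^{-2}$ by \eqref{eq:gram}. After division by a constant $C\geq1$, every finite subfamily is therefore feasible in \eqref{eq:rhop}. Hence $\sum_i\int|\psi_i|^pd\mu\le(C\rho_{n,p})^p$ for each family. Parts (b) and (c) of the lemma give $\int|G_+|^pd\mu\le(C\rho_{n,p})^p$.
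\end{proof}

\subsection*{Proposition \ref{prop:dict}}

\begin{proof}
Let $\rho=2\rho_{n,\infty}$ and $\bar\jmath=\lceil\log_2n\rceil$. Fix a side $S$. I construct at most $De^{2^j}$ functions for each level $j\le\bar\jmath$, all vanishing outside $S$. I then show that $\max_\B|g|\le C\rho$ for every scalar $g$ with $\hn{g}\le1$ and $|\int Kg|\le1$ for all these functions $K$. Taking the union over the two sides proves the proposition.

For $0\le j\le\bar\jmath$, let $\theta_j=(n2^{-j})^{1/2}$, and define the norm
\[
N_j(g)=\max\{\hn{g},\ \theta_j\|g\|_{L^2(S)}\}.
\]
Thus $N_{j+1}\le N_j\le\sqrt2\,N_{j+1}$.

\emph{Step 1: choice of points.} A \emph{witness} for $(b,j,h)$ is a function $\psi$ supported in $U(b,h)$ with $N_j(\psi)\le1$ and $|\psi(b)|\ge\rho$. For $b\in\B$, let $h_j(b)$ be the smallest $h\in\{1,\frac12,\frac14,\dots\}$ that has a witness, and set $h_j(b)=2$ if there is none. These scales are bounded away from zero, since a witness must fall from $\rho$ to 0 within distance $Ch$ when $h$ is small. They are nonincreasing in $j$, and there is no witness for $(b,j,h_j(b)/2)$.

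Among the cubes $U(b,h_j(b))$ with $h_j(b)\le1$, repeatedly select a smallest one that is disjoint from those already selected. The witnesses of $m$ selected cubes form a packing with $n\int_S\psi_i^2\le2^j$ and $\min_i\|\psi_i\|_\infty>\rho_{n,\infty}$. By \eqref{eq:rhoinf}, $1+\log m<2^j$, so the process stops. Let $\mathcal Z_j$ consist of the selected centers and one arbitrary point of $\Omega$. Then $|\mathcal Z_j|\le e^{2^j}$. Every cube considered meets a selected cube that is no larger. Hence, for every $b\in\B$, the cube $U(b,2h_j(b))$ contains a point of $\mathcal Z_j$.

\emph{Step 2: choice of kernels.} For $z\in\mathcal Z_j$, let $\mathcal J_zg=(\partial^kg(z))_{|k|\le\ell}\in\R^D$. Give $\R^D$ the quotient norm $N(P)=\inf\{N_j(g):\mathcal J_zg=P\}$. By Auerbach's lemma, there are linear functionals $\lambda_1,\dots,\lambda_D$ of norm one with $N(P)\le\sum_i|\lambda_i(P)|$.

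The map $g\mapsto(g,\theta_jg|_S)$ embeds $(C^s,N_j)$ isometrically in $C^s\times L^2(S)$ with the maximum norm. By the Hahn--Banach theorem, there is $\kappa\in L^2(S)$ of norm at most one with
\[
\Big|\lambda_i(\mathcal J_zg)-\theta_j\int_S\kappa g\Big|\le\hn{g}\quad\text{for all }g .
\]
Let $K=\theta_j\kappa\,\ind\{|\kappa|\le\theta_j\}$ on $S$ and $K=0$ elsewhere. Then $\int K^2\le\theta_j^2$ and $|K|\le\theta_j^2$. The discarded part has $L^1$ norm at most $\int\kappa^2\le1$, so
\begin{equation}\label{eq:hb}
\Big|\lambda_i(\mathcal J_zg)-\int Kg\Big|\le2\hn{g}.
\end{equation}
Put these $D|\mathcal Z_j|$ functions in $\K_j$. This gives (a).

\emph{Step 3: approximations at a boundary point.} Let $g$ be as in the first paragraph, and fix $b\in\B$. Write $h_j=h_j(b)$, and define the seminorms
\[
|\psi|_j=\max_{|k|\le\ell}h_j^{|k|-s}|\partial^k\psi(b)|,
\]
which are nondecreasing in $j$. Multiply $\psi$ by $\chi_{b,h_j/2}$. Lemma \ref{lem:cut} and the absence of a witness at scale $h_j/2$ give
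\begin{equation}\label{eq:nowit}
|\psi(b)|\le C\rho\max\{N_j(\psi),|\psi|_j\}\quad\text{for all }\psi\in C^s .
\end{equation}

Choose $z\in\mathcal Z_j\cap U(b,2h_j)$. By \eqref{eq:hb}, $N(\mathcal J_zg)\le3D$. So there is $a_j\in C^s$ with $N_j(a_j)\le4D$ and $\mathcal J_za_j=\mathcal J_zg$. By \eqref{eq:taylor}, $|g-a_j|_j\le C$. At the last level we may take $a_{\bar\jmath}=g$, since $\theta_{\bar\jmath}\le1$. At the first level, \eqref{eq:rhoinf} with $m=1$ gives $|a_0(b)|\le4D\rho$. For $i\le j$,
\begin{equation}\label{eq:incr}
N_j(a_j-a_i)\le8D,\qquad|a_j-a_i|_i\le|g-a_j|_j+|g-a_i|_i\le C .
\end{equation}

\emph{Step 4: only boundedly many increments count.} Let $D_j$ be the largest dimension of a subspace of $C^s$ on which $N_j\le|\cdot|_j$. The map $\mathcal J_b$ is injective on such a subspace, so $D_j\le D$. Also $D_j$ is nondecreasing in $j$. I claim that if $i<j$, and either $j=i+1$ or $D_i=D_j$, then
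\begin{equation}\label{eq:claim}
N_j(e)\le1\ \text{ and }\ |e|_i\le1\quad\Longrightarrow\quad|e(b)|\le C\rho .
\end{equation}

If $j=i+1$, then $N_i(e)\le\sqrt2$, and \eqref{eq:nowit} applies at level $i$. If $(h_i/h_j)^\eta<2$, then $|e|_j\le2^{s/\eta}$, and \eqref{eq:nowit} applies at level $j$. In the remaining case, $D_i=D_j$ and $|\cdot|_i\le\frac12|\cdot|_j$.

Let $V$ be a subspace of dimension $D_i$ on which $N_i\le|\cdot|_i$. On $V$ we also have $N_j\le|\cdot|_j$. If $e\notin V$, then $V+\R e$ has dimension greater than $D_j$, so it contains an element $r\notin V$ with $|r|_j<N_j(r)$. After scaling $r$, we obtain $e=v+r$ with $v\in V$ and $|r|_j\le N_j(r)$. If $e\in V$, the same holds with $r=0$. Now
\[
N_j(r)\le1+N_i(v)\le1+|v|_i,\qquad|v|_i\le1+|r|_i\le1+\tfrac12N_j(r).
\]
Hence $N_i(v)\le|v|_i\le3$ and $|r|_j\le N_j(r)\le4$. Applying \eqref{eq:nowit} to $v$ at level $i$ and to $r$ at level $j$ proves \eqref{eq:claim}.

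The levels $0,\dots,\bar\jmath$ form at most $D+1$ consecutive blocks on which $D_j$ is constant. Thus $g-a_0$ is a sum of at most $2D+1$ increments $a_j-a_i$, each spanning one block or joining two adjacent levels. By \eqref{eq:incr} and \eqref{eq:claim}, each is at most $C\rho$ in absolute value at $b$. Therefore $|g(b)|\le C\rho$.
\end{proof}

\subsection*{Proposition \ref{prop:low}}

\begin{proof}
Take a feasible packing whose objective in \eqref{eq:rhop} or \eqref{eq:rhoinf} is at least $\rho_{n,p}/2$. Change signs so that $a_i=\int_S\psi_i\ge0$. For $\varepsilon\in\{-1,0,1\}^m$, set
\[
f_\varepsilon=1+\tau\sum_i\varepsilon_i(\psi_i\ind_S-a_i).
\]
Because the supports are disjoint, $\sum_i\varepsilon_i\psi_i$ is bounded by 1 and has H\"older norm at most 2. So $f_\varepsilon$ is a density in $\F(s,2)$, and $|\Delta_{f_\varepsilon}|=\tau|\sum_i\varepsilon_i\psi_i|$.

The Gram matrix of the functions $\psi_i\ind_S-a_i$ is $\Gamma=\operatorname{diag}(\int_S\psi_i^2)-aa'$. Draw $\varepsilon$ at random, and let $\tilde\varepsilon$ be an independent copy. The $\chi^2$ divergence of the resulting mixture of samples from the uniform sample is
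\[
\chi^2=\E(1+\tau^2\varepsilon'\Gamma\tilde\varepsilon)^n-1\le\E\exp(n\tau^2\varepsilon'\Gamma\tilde\varepsilon)-1 .
\]
The average rejection probability under the mixture is at most $\alpha+\frac12\sqrt{\chi^2}$. It suffices to obtain $\chi^2\le4\tau^2$ with every $f_\varepsilon$ in the mixture suitably separated.

For $p\le2$, take independent uniform signs. Then $\|\Delta_{f_\varepsilon}\|_p\ge\tau\rho_{n,p}/2$. Since $0\preceq\Gamma\preceq\operatorname{diag}(\int_S\psi_i^2)$, the matrix $M=n\tau^2\Gamma$ has $\|M\|_{\HS}\le\tau^2$. The inequality $\cosh x\le e^{x^2/2}$ allows us to replace $\varepsilon$, and then $\tilde\varepsilon$, by standard Gaussian vectors. This gives
\[
1+\chi^2\le\det(I-M^2)^{-1/2}\le(1-\tau^4)^{-1/2}\le1+\tau^4 .
\]

For $p=\infty$, let $\varepsilon$ be a uniformly chosen coordinate vector. Then $\|\Delta_{f_\varepsilon}\|_\infty\ge\tau\rho_{n,\infty}/2$. The off-diagonal entries of $\Gamma$ are nonpositive. By convexity of the exponential,
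\[
\chi^2\le\frac{e^{\tau^2(1+\log m)}-1}m\le\frac{\tau^2(em-1)}m\le e\tau^2 . \qedhere
\]
\end{proof}

\subsection*{Theorem \ref{thm:main}}

\begin{proof}
Part (c) is Proposition \ref{prop:low} with $\tau=(1-\alpha-\beta)/3$. For $p\le2$, parts (a) and (b) follow from Propositions \ref{prop:quad} and \ref{prop:kernel}, together with $1/n\le\rho_{n,p}^2$.

Let $p=\infty$, and write $\xi_K=n^{-1}\sum_iK(Z_i)-\int Kf$. For $K\in\K_j$, the centered summands have variance at most $Ln2^{-j}$ and are bounded by $2n2^{-j}$. Bernstein's inequality gives
\[
P(|\xi_K|>t)\le2\exp\Big(-\frac{2^jt^2}{2L+4t/3}\Big).
\]
At $t=c_\infty(\alpha)$, the right side is at most $2e^{-2^j\lambda}$. Hence
\[
P\Big(\max_{K\in\K}|\xi_K|>c_\infty(\alpha)\Big)\le4D\sum_{j\ge0}e^{-2^j(\lambda-1)}\le\frac{4D}{e^{\lambda-1}-1}=\alpha .
\]
If $f\in\F_0$, then $\hat t_\infty\le\max_K|\xi_K|$, which proves (a).

For any $f\in\F$, the event $\max_K|\xi_K|\le c_\infty(\beta)$ has probability at least $1-\beta$. If it occurs and the test does not reject, some $f_0\in\F_0$ has $|\int K(f-f_0)|\le c_\infty(\alpha)+c_\infty(\beta)+1$ for all $K\in\K$. The difference $f-f_0$ is represented by a pair of norm at most $2L$, and its jump is $\Delta_f$. Proposition \ref{prop:dict}(b) then bounds $\|\Delta_f\|_\infty$ by $\rho_{n,\infty}$ times a constant depending on $(d,s,L,\alpha,\beta)$. For any larger jump the test rejects on this event, which proves (b).
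\end{proof}

\subsection*{Corollary \ref{cor:cons}}

\begin{proof}
If $\hn{\psi}\le1$ and $\|\psi\|_\infty\ge\delta$, the support of $\psi$ has volume at least $c\,\delta^{d/\min(s,1)}$. So a packing with $\min_i\|\psi_i\|_\infty\ge\delta$ has
\begin{equation}\label{eq:m}
m\le C\delta^{-d/\min(s,1)} .
\end{equation}
Suppose $\rho_{n,\infty}>\delta$ along a subsequence. Then, for one side $S$ and along a further subsequence, there are $\psi_n$ with $\hn{\psi_n}\le1$, $\|\psi_n\|_\infty\ge\delta$, and $\int_S\psi_n^2\to0$. A uniform limit point is continuous, vanishes almost everywhere on $S$, and is nonzero at a point of $\B$. This contradicts the definition of $\B$. Hence $\rho_{n,\infty}\to0$, and consistency follows from Theorem \ref{thm:main}(b) with $\beta$ arbitrary.

For $k\ge3$, consider $\phi_\infty$ with $s=1/k$, $L=k$, and $\alpha=\beta=1/k$. Let $\delta_{n,k}$ be the separation in Theorem \ref{thm:main}(b), so that $\delta_{n,k}\to0$ for fixed $k$. Let $k_n\to\infty$ slowly enough that $\delta_{n,k_n}\to0$. When $1/k\le\min(s,1)$, we have $\|g\|_{(1/k)}\le\max(2,\sqrt d)\hn{g}$. Every $f\in\bigcup_{s,L}\F(s,L)$ therefore lies in $\F(1/k_n,k_n)$ for large $n$. The tests indexed by $k_n$ have the stated property.
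\end{proof}

\subsection*{Corollary \ref{cor:rates}}

\begin{proof}
Constants may now depend on $c_0$ and $\gamma$.

\emph{Upper bounds.} A nonzero polynomial vanishes only on a null set. By compactness, there is $\epsilon>0$ such that every polynomial $P$ of degree at most $\ell$ with unit coefficient vector has $\operatorname{vol}\{u\in U(0,1):|P(u)|\le\epsilon\}\le c_0/2$. The matrix in the definition of $K_{S,h}$ thus has eigenvalues at least $ch^d$, and $|K_{S,h}|\le Ch^{-d}$. The kernel reproduces polynomials of degree at most $\ell$ at $b$, so \eqref{eq:taylor} gives
\begin{equation}\label{eq:lp}
\Big|\int K_{S,h}(b,z)g(z)\,dz-g(b)\Big|\le Ch^s\hn{g}.
\end{equation}
With $w=1$ and $K=K_h$, it follows that $\bb\le Ch^s$. Also,
\[
n^2\vv^2=\iint\Big(\int K_h(b,z)K_h(\tilde b,z)\,dz\Big)^2\mu(db)\,\mu(d\tilde b)\le Ch^{\gamma-2d},
\]
because the inner integral is $O(h^{-d})$ and vanishes unless $\tilde b\in U(b,2h)$. At the stated $h$, we get $J\le Ch^{2s}$. Propositions \ref{prop:quad} and \ref{prop:low}, with $\alpha=\beta=\frac14$, $L=2$, and $\tau=\frac13$, imply $\rho_{n,p}\le Ch^s$.

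In \eqref{eq:rhoinf}, we may assume that the objective is at least $n^{-1/2}$. Then $1+\log m\le C\log n$ by \eqref{eq:m}. From \eqref{eq:lp} and the Cauchy--Schwarz inequality,
\[
\|\psi_i\|_\infty\le Ch^s+Ch^{-d/2}(\log n/n)^{1/2}.
\]
Take $h=(\log n/n)^{1/(2s+d)}$.

\emph{Lower bounds.} Let $b_1,\dots,b_m$ be a maximal subset of $\B$ that is $3h$-separated in the maximum norm. Assumption \ref{ass:reg} gives $m\asymp h^{-\gamma}$. For a small constant $\epsilon$, the functions $\psi_i=\epsilon h^s\chi_{b_i,h}$ form a packing, with
\[
n\int_S\psi_i^2\le C\epsilon^2nh^{2s+d},\qquad\|\psi_i\|_\infty=\epsilon h^s,\qquad\Big\|\sum_i\psi_i\Big\|_p\ge c\,\epsilon h^s .
\]
For small $\epsilon$, this packing is feasible in \eqref{eq:rhop} when $h=n^{-2/(4s+2d-\gamma)}$. It is feasible in \eqref{eq:rhoinf} when $h=(\log n/n)^{1/(2s+d)}$, since then $1+\log m\ge c\log n$.
\end{proof}

\subsection*{Proposition \ref{prop:imp}}

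\begin{proof}
The continuous densities form a complete metric space under the uniform norm. The map $f\mapsto\E_f\phi_n$ is continuous in $L^1$. Hence the sets
\[
E_N=\{f\text{ a continuous density}:\ \E_f\phi_n\le\alpha+\epsilon\text{ for all }n\ge N\}
\]
are closed, and by hypothesis they cover the space. By Baire's theorem, some $E_N$ has nonempty interior. Strictly positive polynomial densities are dense, so one of them, $f_0$, is an interior point.

For a small $t>0$, the set $E_N$ contains $f_0+t(g-\int g)$ for every continuous $g:\Omega\to[0,1]$. Let $g\to\ind_\T$ in $L^1$. The limit $f=f_0+t(\ind_\T-\operatorname{vol}\T)$ is a density with constant jump $t$, and $\E_f\phi_n\le\alpha+\epsilon$ for all $n\ge N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Armstrong and Koles\'ar(2018)]{ak} Armstrong, T. B. and M. Koles\'ar (2018). Optimal inference in a class of regression models. \emph{Econometrica} 86, 655--683.

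\bibitem[Bertanha and Moreira(2020)]{bm} Bertanha, M. and M. J. Moreira (2020). Impossible inference in econometrics: Theory and applications. \emph{Journal of Econometrics} 218, 247--270.

\bibitem[Bertin and Klutchnikoff(2026)]{bk} Bertin, K. and N. Klutchnikoff (2026). A minimax theory for pointwise density estimation on geometrically complex domains. arXiv:2611.38359.

\bibitem[Bugni and Canay(2021)]{bc} Bugni, F. A. and I. A. Canay (2021). Testing continuity of a density via g-order statistics in the regression discontinuity design. \emph{Journal of Econometrics} 221, 138--159.

\bibitem[Bugni et al.(2026)]{bcr} Bugni, F. A., F. Crippa, and D. Restrepo (2026). Manipulation testing in boundary discontinuity designs. arXiv:2609.00350.

\bibitem[Cattaneo et al.(2020)]{cjm} Cattaneo, M. D., M. Jansson, and X. Ma (2020). Simple local polynomial density estimators. \emph{Journal of the American Statistical Association} 115, 1449--1455.

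\bibitem[Cattaneo et al.(2025)]{cty} Cattaneo, M. D., R. Titiunik, and R. R. Yu (2025). Estimation and inference in boundary discontinuity designs: Distance-based methods. arXiv:2510.26051.

\bibitem[Crippa(2024)]{crippa} Crippa, F. (2024). Manipulation test for multidimensional RDD. arXiv:2402.10836.

\bibitem[Dembo and Peres(1994)]{dp} Dembo, A. and Y. Peres (1994). A topological criterion for hypothesis testing. \emph{Annals of Statistics} 22, 106--117.

\bibitem[Fefferman(2005)]{feff} Fefferman, C. (2005). A sharp form of Whitney's extension theorem. \emph{Annals of Mathematics} 161, 509--577.

\bibitem[Imbens and Wager(2019)]{iw} Imbens, G. and S. Wager (2019). Optimized regression discontinuity designs. \emph{Review of Economics and Statistics} 101, 264--278.

\bibitem[Ingster(1993)]{ingster} Ingster, Yu. I. (1993). Asymptotically minimax hypothesis testing for nonparametric alternatives, I--III. \emph{Mathematical Methods of Statistics} 2.

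\bibitem[Juditsky and Nemirovski(2018)]{jn18} Juditsky, A. and A. Nemirovski (2018). Near-optimality of linear recovery in Gaussian observation scheme under $\|\cdot\|_2^2$-loss. \emph{Annals of Statistics} 46, 1603--1629.

\bibitem[Juditsky and Nemirovski(2020)]{jn20} Juditsky, A. and A. Nemirovski (2020). On polyhedral estimation of signals via indirect observations. \emph{Electronic Journal of Statistics} 14, 458--502.

\bibitem[Kamat(2018)]{kamat} Kamat, V. (2018). On nonparametric inference in the regression discontinuity design. \emph{Econometric Theory} 34, 694--703.

\bibitem[Lee(2008)]{lee} Lee, D. S. (2008). Randomized experiments from non-random selection in U.S. House elections. \emph{Journal of Econometrics} 142, 675--697.

\bibitem[McCrary(2008)]{mccrary} McCrary, J. (2008). Manipulation of the running variable in the regression discontinuity design: A density test. \emph{Journal of Econometrics} 142, 698--714.

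\bibitem[Samiahulin(2026)]{sam} Samiahulin, A. (2026). Global testing in multivariate regression discontinuity designs. arXiv:2602.03819.

\bibitem[Sion(1958)]{sion} Sion, M. (1958). On general minimax theorems. \emph{Pacific Journal of Mathematics} 8, 171--176.

\bibitem[Sutherland(2026)]{suth} Sutherland, D. J. (2026). Conditional independence is not (quite) pointwise testable. arXiv:2609.24221.

\end{thebibliography}

\end{document}
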